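\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Oc}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[Slopes vs. nefness]{Slopes vs. nefness for sheaves of differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp numerical form of the Bogomolov--Sommese theorem: if a line bundle $A$ injects into the $p$-forms on a compact K\"ahler $n$-fold, and the classes $\beta$ and $\beta-c_1(A)$ are nef, then $n\,c_1(A)\cdot\beta^{n-1}\le p\,\beta^n$. No assumption is made on the canonical bundle. We apply this to M\"uller's conjecture on the twisted semistability of the cotangent sheaf of a minimal log canonical variety. We prove the conjecture for threefolds, for Mori dream spaces, for manifolds with nef cotangent bundle, and, on any minimal log canonical variety, for the conormal sheaves of algebraically integrable foliations. For an arbitrary subsheaf our proof needs a finite generation hypothesis.
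\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex projective manifold, $D$ a divisor with simple normal crossings, and $A$ a line bundle contained in $\Omega^p_X(\log D)$. By a theorem of Bogomolov and Sommese, the Kodaira--Iitaka dimension of $A$ is at most $p$ \cite{Bo}, \cite[Cor.~6.9]{EV}. Mourougane and Boucksom obtained versions for the numerical dimension on K\"ahler manifolds \cite{Mo,Bou}. Our first result is an inequality between intersection numbers which has the Bogomolov--Sommese theorem as a limiting case. It also applies when $A$ is not pseudoeffective.

\begin{thm}\label{first}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and $D$ a reduced simple normal crossing divisor, with $D=0$ if $X$ is not projective. Let $A$ be a line bundle with a nonzero morphism $A\to\Omega^p_X(\log D)$. If $\beta$ and $\tau$ are nef classes such that $c_1(A)+\tau-\beta$ is pseudoeffective, then
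$$n\,\tau\cdot\beta^{n-1}\ge (n-p)\,\beta^n .$$
In particular, if $\beta$ and $\beta-c_1(A)$ are nef, one has $n\,c_1(A)\cdot\beta^{n-1}\le p\,\beta^n$.
\end{thm}

The canonical class does not appear in the statement. One can therefore restrict to a subvariety without any loss from its normal bundle, and this gives a way to bound slopes with respect to mixed polarizations.

Let $X$ be a projective log canonical variety of dimension $n$ with $K_X$ nef, and let $1\le m\le n$. M\"uller's conjecture on twisted semistability \cite[Conj.~3.2]{Mu} predicts that every subsheaf $\F$ of rank $r$ of the reflexive cotangent sheaf $\Omega_X^{[1]}$ satisfies
\begin{equation}\tag{$S_m$}
m\;c_1(\F)\cdot K_X^{m-1}\cdot H_1\cdots H_{n-m}\ \le\ r\;K_X^m\cdot H_1\cdots H_{n-m}
\end{equation}
for all nef divisors $H_1,\dots,H_{n-m}$. For $m=1$ this is the generic semipositivity of Miyaoka and Campana--P\u aun \cite{Mi,CP}. For $m=n$ it is semistability with respect to $K_X$, which is proved by means of K\"ahler--Einstein metrics \cite{En,GT}. M\"uller shows \cite[Thm.~3.6]{Mu} that $(S_m)$ implies the Chern class inequalities proposed by Langer and by Chan and Leung \cite{La,CL}.

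The determinant of $\Omega^{[1]}_X/\F$ is pseudoeffective but need not be nef, and pseudoeffectivity is not enough in Theorem \ref{first} (Example \ref{ruled}). To get around this we show that the negative part of a Zariski decomposition can be absorbed by logarithmic poles. The outcome is the following criterion, which allows nonminimal pairs and arbitrary covering families in place of complete intersections.

\begin{thm}\label{second}
Let $(X,S)$ be a projective $\Q$-factorial log canonical pair with $S$ reduced, and let $B$ be a nef $\Q$-divisor such that $K_X+S-B$ is pseudoeffective. Let $\F\subset\Omega^{[1]}_X(\log S)$ be a saturated subsheaf of rank $r$, and set
$$Q=K_X+S-c_1(\F).$$
Assume that $Q+H$ has a finitely generated section ring for a sequence of ample $\Q$-divisors $H$ whose classes tend to zero. Then the general member $Y$ of any covering family of $m$-dimensional subvarieties of $X$, with $m\ge1$, satisfies
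$$m\;Q\cdot B^{m-1}\cdot Y\ \ge\ (m-r)\,B^m\cdot Y .$$
\end{thm}

From these two results we obtain the following cases of the conjecture.

\begin{thm}\label{third}
Let $X$ be a projective log canonical variety with $K_X$ nef, and let $\F\subset\Omega_X^{[1]}$. The inequalities $(S_m)$ hold for all $m$ in each of the following cases:
\begin{itemize}
\item[i)] $X$ is smooth and $\Omega^1_X$ is nef;
\item[ii)] $X$ is a Mori dream space;
\item[iii)] the annihilator of $\F$ in $T_X$ is an algebraically integrable foliation;
\item[iv)] $\dim X=3$.
\end{itemize}
\end{thm}

We do not prove the conjecture in full. Finite generation is used in Section \ref{s3} to contract the negative part of $Q+H$, and we have not been able to remove this hypothesis.

\section{Slopes vs. nefness for line bundles of forms}\label{s2}
All varieties are defined over $\C$. The proof of Theorem \ref{first} combines two known ideas. The first is the integration by parts in Demailly's integrability theorem \cite{De}. The second is Popovici's use of a Monge--Amp\`ere equation together with the Cauchy--Schwarz inequality \cite{Po}. We link them by letting the unknown of the Monge--Amp\`ere equation be the weight in the integration by parts.

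We start with two Lemmas. The first one is essentially contained in \cite{De}.

\begin{lemma}\label{bochner}
On a ball in $\C^n$, let $\chi$ be a K\"ahler form, $u$ a holomorphic $p$-form with $p<n$, and $\Phi$ a quasi-plurisubharmonic function with $\ddb\Phi\ge\theta$, where $\theta$ is a smooth real $(1,1)$-form. Set $U=e^\Phi\,i^{p^2}u\wedge\bar u$. Then, in the sense of currents,
$$\ddb U\wedge\chi^{n-p-1}\ \ge\ U\wedge\theta\wedge\chi^{n-p-1}.$$
\end{lemma}

\begin{proof}
Assume first that $\Phi$ is smooth, and let $v=\partial u+\partial\Phi\wedge u$. One has $\bar\partial(e^\Phi u\wedge\bar u)=(-1)^pe^\Phi u\wedge\bar v$, and therefore
$$\ddb U=U\wedge\ddb\Phi+e^\Phi\,i^{(p+1)^2}v\wedge\bar v .$$
The last term has nonnegative product with $\chi^{n-p-1}$, and the inequality follows.

In general we apply this to the convolutions $\Phi*\rho_\varepsilon$ and $\theta*\rho_\varepsilon$ with a radial smoothing kernel. The functions $\Phi*\rho_\varepsilon$ are locally uniformly bounded above and converge pointwise to $\Phi$, while $\theta*\rho_\varepsilon\to\theta$ locally uniformly. We conclude by dominated convergence.
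\end{proof}

\begin{lemma}\label{pointwise}
Let $\chi,\omega$ be positive definite $(1,1)$-forms on $\C^n$ and $u\neq0$ a $(p,0)$-form, with $p<n$. Set $U=i^{p^2}u\wedge\bar u$ and
$$a=\frac{U\wedge\omega\wedge\chi^{n-p-1}}{U\wedge\chi^{n-p}},\qquad b=\frac{\chi\wedge\omega^{n-1}}{\omega^n}.$$
Then $ab\ge (n-p)/n$.
\end{lemma}

\begin{proof}
Take $\chi$-orthonormal coordinates in which $\omega$ is diagonal, with eigenvalues $\lambda_j$, and write $u=\sum u_I\,dz_I$. We may assume $\sum|u_I|^2=1$. Then
$$a=\frac1{n-p}\sum_I|u_I|^2\sum_{j\notin I}\lambda_j,\qquad b=\frac1n\sum_j\lambda_j^{-1}.$$
For each $I$ the Cauchy--Schwarz inequality gives $(\sum_{j\notin I}\lambda_j)(\sum_j\lambda_j^{-1})\ge(n-p)^2$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{first}.} There is nothing to prove if $p=n$, so let $p<n$. In the first three steps we assume $D=0$.

\smallskip
Step 1. Adding the same small K\"ahler class to $\beta$ and $\tau$, we may suppose that they are both K\"ahler. We normalize de Rham classes so that $c_1(A)$ is represented by $\ddb\psi$, where $\psi$ denotes the local weights of a metric on $A$. Choose K\"ahler forms $\omega_0\in\beta$ and $\chi\in\tau$. By the pseudoeffectivity assumption, $A$ has a possibly singular metric whose local weights are quasi-plurisubharmonic and satisfy
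$$\ddb\psi\ge\omega_0-\chi .$$
The morphism $A\to\Omega^p_X$ is given locally by holomorphic $p$-forms $u$. The forms $e^\psi i^{p^2}u\wedge\bar u$ glue to a global form $U$ with bounded coefficients. Write $U\wedge\chi^{n-p}=f\chi^n$. The function $f$ is nonnegative, upper semicontinuous, and positive almost everywhere.

Let $\varphi$ be a smooth function and $\omega=\omega_0+\ddb\varphi$. We apply Lemma \ref{bochner} with $\Phi=\psi+\varphi$ and $\theta=\omega-\chi$, and integrate over $X$. The left-hand side integrates to zero, so that
\begin{equation}\label{ibp}
\int_Xe^\varphi\,U\wedge\omega\wedge\chi^{n-p-1}\ \le\ \int_Xe^\varphi f\chi^n .
\end{equation}

Step 2. Let $f_k$ be smooth positive functions decreasing pointwise to $f$. By the theorem of Aubin and Yau \cite{Au,Ya} there are K\"ahler forms $\omega_k=\omega_0+\ddb\varphi_k$ such that
$$\omega_k^n=e^{\varphi_k}f_k\,\chi^n .$$
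Consider the measures $\nu_k=e^{\varphi_k}f\chi^n\le\omega_k^n$, and let $V_k>0$ be the mass of $\nu_k$. We claim that $V_k\to\beta^n$.

The integrals $\int_X(\varphi-\sup\varphi)\chi^n$ are uniformly bounded below as $\varphi$ ranges over the $\omega_0$-plurisubharmonic functions. Since $f$ is bounded and has positive integral, Jensen's inequality gives a constant $c>0$ with
$$\int_Xe^{\varphi_k-\sup\varphi_k}f\chi^n\ge c\qquad\text{for all }k.$$
As $V_k\le\beta^n$, we get $e^{\varphi_k}\le\beta^n/c$. Hence
$$\beta^n-V_k=\int_Xe^{\varphi_k}(f_k-f)\,\chi^n\longrightarrow0 .$$

Step 3. Let $a_k,b_k$ be the functions of Lemma \ref{pointwise} for $\omega=\omega_k$. They are defined $\nu_k$-almost everywhere. By \eqref{ibp} we have $\int a_k\,d\nu_k\le V_k$, while
$$\int_X b_k\,d\nu_k\le\int_Xb_k\,\omega_k^n=\tau\cdot\beta^{n-1}.$$
Lemma \ref{pointwise} and the Cauchy--Schwarz inequality now yield
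$$\frac{n-p}{n}\,V_k^2\ \le\ \Big(\int_X\sqrt{a_kb_k}\,d\nu_k\Big)^2\ \le\ V_k\;\tau\cdot\beta^{n-1}.$$
Dividing by $V_k$ and letting $k\to\infty$, we obtain the Theorem for $D=0$.

\smallskip
Step 4. Let $X$ be projective and $D$ arbitrary. Fix an ample divisor $H$ with $H+D$ nef. For each $k$, Kawamata's covering construction \cite[3.19]{EV} gives a finite surjective morphism $\gamma\colon X_1\to X$, with $X_1$ smooth, such that $\gamma^\ast D=kD_1$ for a reduced simple normal crossing divisor $D_1$. Then $\gamma^\ast A$ injects into $\Omega^p_{X_1}(\log D_1)$, so $\gamma^\ast A(-D_1)$ injects into $\Omega^p_{X_1}$. The case already proved applies to this line bundle and the nef classes
$$\gamma^\ast\beta,\qquad\gamma^\ast\big(\tau+\tfrac1k(H+D)\big).$$
We divide the resulting inequality by $\deg\gamma$ and let $k\to\infty$.

The last assertion is the case $\tau=\beta-c_1(A)$.\qed

\begin{remark}
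Let $M$ be a nef class of numerical dimension $\nu$ such that $c_1(A)-M$ is pseudoeffective, and let $\kappa$ be a K\"ahler class. Take $\beta=M+\varepsilon\kappa$ and $\tau=\varepsilon\kappa$. The terms of lowest order in $\varepsilon$ in Theorem \ref{first} give $n-\nu\ge n-p$. When $M$ is the free part of a multiple of $A$ on a resolution, suitably rescaled, this is the Bogomolov--Sommese theorem.
\end{remark}

By a \emph{covering family} we mean an irreducible family of subvarieties whose union is dense.

\begin{corol}\label{family}
Let $X$ be a projective manifold, $D$ a reduced simple normal crossing divisor, and $A\to\Omega^r_X(\log D)$ a nonzero morphism from a line bundle. Let $B,P$ be nef $\Q$-divisors such that $A+P-B$ is pseudoeffective. If $Y$ is the general member of a covering family of $m$-dimensional subvarieties, then
$$m\;P\cdot B^{m-1}\cdot Y\ \ge\ (m-r)\,B^m\cdot Y .$$
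\end{corol}

\begin{proof}
Let $n=\dim X$. After cutting down the parameter space and resolving singularities, we have a projective manifold $\mathcal Y$, a generically finite surjective morphism $g\colon\mathcal Y\to X$, and a fibration on $\mathcal Y$ whose general fibre $\tilde Y$ is a resolution of a general member $Y$. We may assume that $\mathcal D=g^{-1}(D)_{\rm red}$ has simple normal crossings.

For $\tilde Y$ very general, the class $g^\ast(A+P-B)|_{\tilde Y}$ is pseudoeffective, the morphism $g^\ast A|_{\tilde Y}\to\Omega^r_{\mathcal Y}(\log\mathcal D)|_{\tilde Y}$ is nonzero, and there is an exact sequence
$$0\to\Oc_{\tilde Y}^{\oplus(n-m)}\to\Omega^1_{\mathcal Y}(\log\mathcal D)|_{\tilde Y}\to\Omega^1_{\tilde Y}(\log\mathcal D|_{\tilde Y})\to0 .$$
The induced filtration of the $r$-th exterior power gives a nonzero morphism from $g^\ast A|_{\tilde Y}$ to $\Omega^p_{\tilde Y}(\log\mathcal D|_{\tilde Y})$ for some $p\le r$. Now apply Theorem \ref{first} on $\tilde Y$.
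\end{proof}

\begin{corol}\label{nefcot}
Let $X$ and $D$ be as in Corollary \ref{family}, and assume that $\Omega^1_X(\log D)$ is nef. For every subsheaf $\F\subset\Omega^1_X(\log D)$ of rank $r$, and every $Y$ as above, one has
$$m\;c_1(\F)\cdot(K_X+D)^{m-1}\cdot Y\ \le\ r\,(K_X+D)^m\cdot Y .$$
\end{corol}

\begin{proof}
Resolving the rational section of the Grassmann bundle defined by $\F$, we find a log resolution $\pi\colon W\to X$ on which $\F$ determines a subbundle $\F'$ of $\pi^\ast\Omega^1_X(\log D)$. The quotient bundle is nef, and so is its determinant $P$. The line bundle $A=\det\F'$ injects into $\Omega^r_W(\log\pi^{-1}(D)_{\rm red})$. Corollary \ref{family}, with $B=\pi^\ast(K_X+D)=A+P$, gives the required inequality with $A$ in place of $c_1(\F)$. Finally $A-\pi^\ast c_1(\F)$ is effective, because $\pi^\ast\det\F\to\pi^\ast\Omega^r_X(\log D)$ factors through $A$.
\end{proof}

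\begin{example}
Let $X=C_1\times\dots\times C_n$ be a product of curves of genus at least $2$, and $r\le m\le n$. Let $\F$ be the pullback of the cotangent bundle of $C_1\times\dots\times C_r$, and let $Y$ be a fibre of the projection to the last $n-m$ factors. Then equality holds in Corollary \ref{nefcot}. Thus the constants in all three Theorems are optimal.
\end{example}

\begin{example}\label{ruled}
Let $f\colon X\to C$ be a ruled surface over a curve of genus $g\ge2$, having a section $\sigma$ with $\sigma^2=2-2g$. Take $A=f^\ast K_C\subset\Omega^1_X$ and $\beta=\sigma+A$. The class $\beta$ is nef and $\beta-A$ is effective. However $A\cdot\beta=\beta^2=2g-2$, so that $2A\cdot\beta>\beta^2$. Hence in Theorem \ref{first} it is not enough to assume that $\tau$ is pseudoeffective.
\end{example}

\section{Slopes vs. nefness for cotangent sheaves}\label{s3}
In this section we prove Theorem \ref{second}. For singularities of pairs we follow \cite{KM}.

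\subsection{Divisors of rational forms}
Let $u$ be a nonzero rational $r$-form on a normal variety $X$ and $G$ a prime divisor. We write $\ord^0_G(u)$ and $\ord^1_G(u)$ for the order of $u$ at the generic point of $G$ as a rational section of $\Omega^r_X$ and of $\Omega^r_X(\log G)$, respectively.

\begin{defin}
For $0\le\delta\le1$ we set $\ord_G^\delta=(1-\delta)\ord^0_G+\delta\ord^1_G$. If $\Delta=\sum\delta_GG$ is a $\Q$-divisor with coefficients in $[0,1]$, we set
$$\dv_\Delta(u)=\sum_G\ord_G^{\delta_G}(u)\,G ,$$
where the sum runs over all prime divisors of $X$.
\end{defin}

In local coordinates with $G=\{z_1=0\}$, write $u=dz_1\wedge u'+u''$, where $u'$ and $u''$ do not involve $dz_1$. Then
\begin{equation}\label{order}
\ord^\delta_G(u)=\min\{\ord^0_G(u')+\delta,\ \ord^0_G(u'')\}.
\end{equation}
In particular $\dv_\Delta(u)$ is nondecreasing in $\Delta$.

We call $u$ \emph{decomposable} if it is a wedge product of rational $1$-forms, or a rational function when $r=0$. If $S$ is reduced and $\F\subset\Omega_X^{[1]}(\log S)$ is saturated, then $c_1(\F)$ is the class of $\dv_S(u)$, where $u$ is the wedge product of a basis of $\F$ at the generic point.

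We shall use the theorem of Campana and P\u aun in the following form.

\begin{prop}\label{cp}
Let $(X,\Delta)$ be a projective log canonical pair with $K_X+\Delta$ pseudoeffective, and let $u\ne0$ be a decomposable rational form. For every ample $\Q$-divisor $H$, the Weil $\Q$-divisor $K_X+\Delta-\dv_\Delta(u)+H$ is $\Q$-linearly equivalent to an effective one.
\end{prop}

\begin{proof}
Suppose first that $(X,\Delta)$ is log smooth, and let $\gamma$ be a Kawamata cover adapted to $\Delta$. By \cite[Thm.~1.3]{CP}, every quotient of the orbifold cotangent bundle has nonnegative degree on the pullback of any movable curve class on $X$. By \eqref{order}, the factors of $u$ span a saturated subsheaf of that bundle with determinant $\gamma^\ast\dv_\Delta(u)$. The quotient has determinant $\gamma^\ast(K_X+\Delta-\dv_\Delta(u))$. So $K_X+\Delta-\dv_\Delta(u)$ is pseudoeffective by \cite{BDPP}.

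In general let $\pi\colon W\to X$ be a log resolution, and let $\Delta_W$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Then $K_W+\Delta_W\ge\pi^\ast(K_X+\Delta)$ is pseudoeffective. Hence $K_W+\Delta_W-\dv_{\Delta_W}(u)+\pi^\ast H$ is big, and we push it forward.
\end{proof}

The next Lemma is a consequence of the extension theorem of Greb, Kebekus, Kov\'acs and Peternell. The argument is the one used in their singular version of the Bogomolov--Sommese theorem.

\begin{lemma}\label{extension}
Let $(X,S)$ be a $\Q$-factorial log canonical pair with $S$ reduced, and $u\ne0$ a rational form. Let $\nu\colon V\to X$ be a resolution, and $S_V$ a reduced divisor containing the exceptional divisors and the strict transform of $S$. Then $\dv_{S_V}(u)\ge\nu^\ast\dv_S(u)$.
\end{lemma}

\begin{proof}
We only need to compare coefficients along an exceptional divisor $E$, and we may work locally on $X$. Write $k\dv_S(u)=\dv(h)$, and let $\gamma\colon\tilde X\to X$ be the normalization in the field $\C(X)(h^{1/k})$. This cover is \'etale in codimension one, so $(\tilde X,\gamma^\ast S)$ is log canonical \cite[Prop.~5.20]{KM}.

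The form $h^{-1/k}\gamma^\ast u$ is a reflexive logarithmic form on this pair. By \cite[Thm.~1.5]{GKKP}, such a form has at most a logarithmic pole along every divisor over $\tilde X$. If $\tilde E$ is a divisor lying over $E$, with ramification index $e$, we get
$$0\le\ord^1_{\tilde E}(h^{-1/k}\gamma^\ast u)=e\Big(\ord^1_E(u)-\frac1k\ord_E(h)\Big).\qedhere$$
\end{proof}

\subsection{Restriction to the boundary}

\begin{prop}\label{boundary}
Let $(X,\Delta)$ be a projective $\Q$-factorial dlt pair with $K_X+\Delta$ nef, and let $S=\lfloor\Delta\rfloor$. If $u\neq0$ is a decomposable rational form, the restriction of $K_X+\Delta-\dv_S(u)$ to every component $E$ of $S$ is pseudoeffective.
\end{prop}

\begin{proof}
Multiplying $u$ by a rational function, we may assume $\ord^1_E(u)=0$. Set $A=\dv_S(u)$; its support does not contain $E$. Let $w$ be the residue of $u$ along $E$ if this is nonzero, and the restriction of $u$ to $E$ otherwise. In both cases $w$ is a nonzero decomposable rational form on $E$.

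The variety $E$ is normal. By adjunction $(K_X+\Delta)|_E=K_E+\Delta_E$, where $(E,\Delta_E)$ is log canonical and $\Delta_E\ge\Diff_E(S-E)$. We claim that
\begin{equation}\label{claim}
\dv_{\Delta_E}(w)\ \ge\ A|_E .
\end{equation}
Let $G\subset E$ be a prime divisor. We work near its generic point.

Suppose that $G$ lies on a second component of $S$. Then $(X,S)$ has simple normal crossings there, and $G$ has coefficient $1$ in $\Delta_E$. If $h$ is a local equation of $A$, the form $u/h$ is a regular logarithmic form. So $w/(h|_E)$ has at most a logarithmic pole along $G$, which is \eqref{claim} at $G$.

Otherwise $S=E$ near the generic point of $G$, and $(X,E)$ is plt. Let $\gamma\colon\tilde X\to X$ be the local index one cover of $E$. It is \'etale in codimension one, $\tilde E=\gamma^\ast E$ is Cartier, and $(\tilde X,\tilde E)$ is plt. Therefore $\tilde E$ is normal \cite[Prop.~5.20 and 5.51]{KM}. It follows that $\tilde E$ and $\tilde X$ are smooth at the generic point of a divisor $\tilde G\subset\tilde E$ lying over $G$.

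Let $e$ be the ramification index of $\tilde E\to E$ along $\tilde G$. Since $K_{\tilde E}=\gamma^\ast(K_E+\Diff_E(0))$, the coefficient of $G$ in $\Diff_E(0)$ is $\delta=1-1/e$. If $h$ is a local equation of $\gamma^\ast A$, then $\gamma^\ast u/h$ is a regular form with logarithmic poles along $\tilde E$. Hence $\gamma^\ast w/(h|_{\tilde E})$ is regular along $\tilde G$. Using \eqref{order} we obtain
$$e\,\ord^\delta_G(w)=\ord^0_{\tilde G}(\gamma^\ast w)\ \ge\ \ord_{\tilde G}(h|_{\tilde E})=e\,\mult_G(A|_E).$$
This proves \eqref{claim}.

Since $K_E+\Delta_E$ is nef, Proposition \ref{cp} applies to $(E,\Delta_E)$ and $w$. By \eqref{claim}, the $\Q$-Cartier divisor $(K_X+\Delta-A)|_E$ becomes $\Q$-effective after adding any ample $\Q$-divisor, so it is pseudoeffective.
\end{proof}

We also need a version of Shokurov's negativity lemma.

\begin{lemma}\label{negativity}
Let $q\colon X\to Z$ be a birational morphism of normal projective varieties, with $X$ $\Q$-factorial, and let $P$ be an ample $\Q$-divisor on $Z$. Let $\Gamma$ be a $q$-exceptional $\Q$-divisor such that $(\Gamma+q^\ast P)|_E$ is pseudoeffective for every component $E$ of $\Gamma$. Then $\Gamma\le0$.
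\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_+-\Gamma_-$, with $\Gamma_\pm$ effective and without common components, and suppose $\Gamma_+\neq0$. Let $n=\dim X$ and $d=\dim q(\operatorname{Supp}\Gamma_+)\le n-2$. Cut $X$ by $d$ general members of a free multiple of $q^\ast P$ and by $n-2-d$ general very ample divisors. We obtain a normal surface $\Sigma$ on which $q^\ast P$ is nef and big.

The divisor $\Gamma_+|_\Sigma$ is effective and nonzero, and $q^\ast P\cdot\Gamma_+\cdot\Sigma=0$. By the Hodge index theorem $\Gamma_+^2\cdot\Sigma<0$. Since $\Gamma_-\cdot\Gamma_+\cdot\Sigma\ge0$, we get
$$(\Gamma+q^\ast P)\cdot\Gamma_+\cdot\Sigma<0 .$$
But the class of $\Sigma$ is a product of nef divisors, so this number is nonnegative by hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{second}}
Choose a decomposable rational $r$-form $u$ spanning $\det\F$ at the generic point. Set $A=\dv_S(u)$ and represent $Q$ by $K_X+S-A$. We take compatible canonical divisors on all birational models. Fix one of the ample divisors $H$ in the statement, and let $L=Q+H$. Since $K_X+S$ is pseudoeffective, $L$ is big by Proposition \ref{cp}.

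\smallskip
Step 1. We pass to the ample model of $L$. By finite generation there are a log resolution $\pi\colon W\to X$, a birational morphism $q\colon W\to Z$ to a normal projective variety, and a decomposition
$$\pi^\ast L=q^\ast P+N ,$$
where $P$ is an ample $\Q$-divisor and $kN$ is the fixed part of $|k\pi^\ast L|$ for all sufficiently divisible $k$.

Every prime divisor $E$ which is $\pi$-exceptional, or is a component of $N$, is $q$-exceptional (cf.~\cite{HK}). Indeed, in both cases $H^0(W,kq^\ast P+E)=H^0(W,kq^\ast P)$ for all sufficiently divisible $k$. As $P$ is ample, this forces $q_\ast\Oc_W(E)=\Oc_Z$.

Let $S_W$ be the reduced divisor formed by the strict transform of $S$ and all $q$-exceptional divisors. After blowing up further we may assume that it has simple normal crossings. Since $(X,S)$ is log canonical, the divisor
$$M=K_W+S_W-\pi^\ast(K_X+S)$$
is effective, and it is $q$-exceptional. If $A_W=\dv_{S_W}(u)$, the divisor $A_W-\pi^\ast A$ is $q$-exceptional as well.

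As $X$ is $\Q$-factorial, there is a $\pi$-exceptional divisor $G$ such that $H_W=\pi^\ast H-\eta G$ is ample for all small rational $\eta>0$. We fix such an $\eta$ and set
$$\Gamma_W=K_W+S_W+H_W-A_W-q^\ast P=N+M-\eta G-(A_W-\pi^\ast A).$$
This is a $q$-exceptional divisor.

\smallskip
Step 2. We construct a minimal model over $Z$. Choose a general effective $\Theta\sim_\Q H_W$ with coefficients less than $1$. The divisor $S_W+\Theta$ is $\Q$-linearly equivalent to a big klt boundary. So by \cite[Cor.~1.4.2 and Thm.~3.9.1]{BCHM}, a $(K_W+S_W+\Theta)$-minimal model program over $Z$, with scaling of an ample divisor, ends with a good minimal model.

Call this model $q'\colon X'\to Z$, and denote by $S'$, $\Theta'$, $H'$, $A'$, $\Gamma'$ the pushforwards of $S_W$, $\Theta$, $H_W$, $A_W$, $\Gamma_W$. The map $W\dashrightarrow X'$ extracts no divisor, so $A'=\dv_{S'}(u)$. The pair $(X',S'+\Theta')$ is $\Q$-factorial and dlt, and $K_{X'}+S'+\Theta'$ is semiample over $Z$. Hence $K_{X'}+S'+\Theta'+t\,q'^\ast P$ is nef for $t\gg0$.

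Choose a general effective $\Theta_1\sim_\Q t\,q'^\ast P$ with small coefficients, and let $\Delta'=S'+\Theta'+\Theta_1$. Then $(X',\Delta')$ is dlt, $\lfloor\Delta'\rfloor=S'$, and
$$K_{X'}+\Delta'-A'\ \sim_\Q\ \Gamma'+(t+1)\,q'^\ast P .$$
All components of $\Gamma'$ are $q'$-exceptional and lie in $S'$. Proposition \ref{boundary} and Lemma \ref{negativity} now give $\Gamma'\le0$, that is,
\begin{equation}\label{dominate}
A'+q'^\ast P\ \ge\ K_{X'}+S'+H' .
\end{equation}

Step 3. We return to a smooth model. Let $B_W=\pi^\ast B+H_W$, which is ample, and let $B'$ be its pushforward to $X'$. The divisor
$$K_W+S_W+H_W-B_W=M+\pi^\ast(K_X+S-B)$$
is pseudoeffective, and so is its pushforward. By \eqref{dominate}, $A'+q'^\ast P-B'$ is pseudoeffective.

Take a common log resolution $\mu\colon V\to W$, $\nu\colon V\to X'$. Let $S_V$ be the strict transform of $S'$ plus the reduced $\nu$-exceptional divisor, and let $A_V=\dv_{S_V}(u)$. We have
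\begin{align*}
A_V+\mu^\ast q^\ast P-\mu^\ast B_W={}&(A_V-\nu^\ast A')+\nu^\ast(A'+q'^\ast P-B')\\
&+(\nu^\ast B'-\mu^\ast B_W).
\end{align*}
The first summand is effective by Lemma \ref{extension}, and the second is pseudoeffective. The third is $\nu$-exceptional and its opposite is $\nu$-nef, so it is effective by the negativity lemma \cite[Lemma 3.39]{KM}. Thus the left-hand side is pseudoeffective.

\smallskip
Step 4. The form $u$ defines an injection $\Oc_V(A_V)\to\Omega^r_V(\log S_V)$. We apply Corollary \ref{family} on $V$ to the nef divisors $\mu^\ast B_W$ and $\mu^\ast q^\ast P$. If $Y_W\subset W$ is the strict transform of $Y$, we obtain
$$m\;q^\ast P\cdot B_W^{m-1}\cdot Y_W\ \ge\ (m-r)\,B_W^m\cdot Y_W .$$
Since $N$ is effective and does not contain $Y_W$, we may replace $q^\ast P$ by $\pi^\ast L$ on the left. The variety $W$ does not depend on $\eta$, so letting $\eta\to0$ gives
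$$m\,(Q+H)\cdot(B+H)^{m-1}\cdot Y\ \ge\ (m-r)\,(B+H)^m\cdot Y .$$
Finally we let $H$ tend to zero.\qed

\section{The case of minimal varieties}\label{s4}
In this section we prove Theorem \ref{third}. We first translate the hypothesis of Theorem \ref{second} into the language of foliations.

Let $\G\subset T_W$ be a foliation on a normal variety $W$, defined by a decomposable rational form $u$. One has $\dv_0(u)\sim K_W-K_\G$. By \eqref{order}, the difference $\ord^1_G(u)-\ord^0_G(u)$ is $1$ if $G$ is $\G$-invariant and $0$ otherwise. So if $S$ is a reduced divisor and $S^{\rm ni}$ is the sum of its noninvariant components, then
\begin{equation}\label{foliation}
K_W+S-\dv_S(u)\ \sim\ K_\G+S^{\rm ni}.
\end{equation}
We quote the following result from the minimal model program for foliations.

\begin{thm}\label{fg}
Let $\G$ be a foliation on a normal projective variety $X$. Assume either that $\G$ is algebraically integrable, or that $\dim X=3$ and $\G$ has corank one. Then there is a projective birational morphism $\pi\colon W\to X$, with reduced exceptional divisor $S$, such that:
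\begin{itemize}
\item[a)] $W$ is $\Q$-factorial and $(W,S)$ is log canonical;
\item[b)] if $H$ is an ample $\Q$-divisor on $W$ and $K_{\pi^{-1}\G}+S^{\rm ni}+H$ is big, the section ring of this divisor is finitely generated.
\end{itemize}
\end{thm}

In both cases $\pi$ is a foliated log resolution, so that $(\pi^{-1}\G,S^{\rm ni})$ is an F-dlt pair. For algebraically integrable foliations the resolution comes from the toroidalization of Abramovich and Karu \cite{AK}, and finite generation is due to Chen, Han, Liu and Xie \cite[Thm.~A]{CHLX}. For corank one foliations on threefolds the resolution is due to Cano \cite{Ca}. Finite generation then follows from the existence of minimal models and the base point free theorem of Cascini and Spicer \cite[Thms.~1.2 and 1.3]{CS}.

\subsection*{Proof of Theorem \ref{third}}
We may assume that $\F$ is saturated, since saturating does not decrease the left-hand side of $(S_m)$. By continuity and homogeneity we may also assume that the $H_i$ are very ample. Their general complete intersections $Y$ then form a covering family. Let $u$ be a decomposable rational form spanning $\det\F$ at the generic point.

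Case i) is Corollary \ref{nefcot} with $D=0$.

In case ii), $X$ is $\Q$-factorial and every $\Q$-divisor on it has a finitely generated section ring \cite{HK}. Theorem \ref{second} applies with $S=0$ and $B=K_X$, and its conclusion is $(S_m)$.

For the other two cases we change the model. Let $\pi\colon W\to X$ be a projective birational morphism with reduced exceptional divisor $S$, such that $(W,S)$ is $\Q$-factorial and log canonical. Set
$$B=\pi^\ast K_X,\qquad Q=K_W+S-\dv_S(u).$$
The divisor $B$ is nef, and $K_W+S-B$ is effective because $X$ is log canonical. Moreover $\pi_\ast Q$ represents $K_X-c_1(\F)$. By the projection formula, $(S_m)$ is equivalent to
\begin{equation}\label{upstairs}
m\;Q\cdot B^{m-1}\cdot Y_W\ \ge\ (m-r)\,B^m\cdot Y_W ,
\end{equation}
where $Y_W$ is the intersection of general members of the systems $\pi^\ast|H_i|$. By Proposition \ref{cp} the divisor $Q$ is pseudoeffective.

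In case iii) we take for $\pi$ the morphism of Theorem \ref{fg}. By \eqref{foliation} the hypothesis of Theorem \ref{second} holds on $(W,S)$, and \eqref{upstairs} follows.

It remains to treat case iv). If $r\ge m$, then \eqref{upstairs} follows from the pseudoeffectivity of $Q$. If $m=3$, the assertion is the semistability of $\Omega^{[1]}_X$ with respect to $K_X$, which holds for every minimal log canonical variety \cite[Thm.~A]{GT}. So let $m=2$ and $r=1$.

If $u\wedge du=0$, the form $u$ defines a foliation of corank one. We then conclude from Theorems \ref{fg} and \ref{second} exactly as in case iii).

If $u\wedge du\ne0$, take for $\pi$ any log resolution and set $A=\dv_S(u)$. For every rational function $h$ one has $hu\wedge d(hu)=h^2\,u\wedge du$, and the exterior derivative preserves logarithmic forms. Therefore $u\wedge du$ defines a nonzero section of $\Omega^3_W(\log S)\otimes\Oc_W(-2A)$, and $K_W+S-2A$ is linearly equivalent to an effective divisor. It follows that
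$$2Q-B=(K_W+S-2A)+(K_W+S-B)$$
is pseudoeffective. Intersecting with $B\cdot Y_W$ gives \eqref{upstairs}.\qed

\end{document}
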